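\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Separation of variables for powers of the Laplacian]{Symmetries and Separation of Variables for All Powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the orthogonal coordinate systems on $\R^n$, $n\geq3$, in which $\Delta^k$ has a complete family of product solutions. They are the same for every $k$. In particular, the biharmonic equation separates wherever the Laplace equation does, including in ellipsoidal and cyclidic coordinates. These systems are characterised by $n$ commuting second order symmetries, which answers a question left open by Eastwood and Leistner. The proof has three parts. A high frequency limit shows that completeness forces conformal St\"ackel form. The geometry of null lines then produces a quartic $W$ adapted to the coordinates. Finally, an ambient calculation expresses $W^k\Delta^k$ as an explicit determinant of commuting second order symmetries.
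\end{abstract}
\maketitle

\section{Introduction}
Boyer, Kalnins, and Miller~\cite{BKM76} related the separable coordinate systems of the Laplace equation, which go back to B\^ocher~\cite{Bo}, to commuting second order symmetries. The symmetries of all orders are now known for $\Delta$~\cite{E}, for $\Delta^2$~\cite{EL}, and for $\Delta^k$~\cite{GS,Mi}. Eastwood and Leistner~\cite{EL} left open what the second order symmetries of $\Delta^2$ have to do with separation of variables. We settle this, in orthogonal coordinates, for every power of the Laplacian.

Earlier results suggest that little should be expected. Already in spheroidal coordinates, the fourth order equation of Stokes flow is treated by `semiseparation', that is, by sums of products~\cite{DHP}. The closest work we know is that of Chanu, Jayyusi, and McLenaghan~\cite{CJM}. They show that $\Delta^2u=\lambda u$ never separates regularly, meaning with the maximal number $4n$ of parameters, and they analyse smaller families of products in the plane. We shall see that for $\Delta^ku=0$ a smaller family is enough to approximate every solution. Its factors satisfy equations of order two, and its $n$ separation constants lie on a hypersurface of degree~$k$.

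Our results are new for $k\geq 2$. For $k=1$ they belong to the classical theory; see \cite{BKM78,KM} for dimensions three and four.

\section{Definitions and statements of results}
Throughout, $n\geq3$ and $k\geq1$. We write $g$ for the Euclidean metric and $x$ for Cartesian coordinates. An orthogonal coordinate system $q_1,\dots,q_n$ will always be real analytic and range over a product of intervals. We put $\partial_i=\partial/\partial q_i$ and write a diagonal metric as $\sum h_i^{-1}dq_i^2$.

\begin{definition}
Fix a nowhere vanishing analytic function $R$. A product solution is a non-zero complex solution of $\Delta^ku=0$ of the form
$$u=R\,E_1(q_1)\cdots E_n(q_n).$$
The product solutions are complete if, on some ball, every solution is a locally uniform limit of linear combinations of them.
\end{definition}
\noindent This definition makes no assumption about how the factors $E_i$ are found. The classical way of finding them is as follows.

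\begin{definition}
A St\"ackel matrix is an invertible $n\times n$ matrix $S$ whose entries $S_{i\alpha}$ depend only on~$q_i$. A diagonal metric is St\"ackel if $(h_1,\dots,h_n)$ is the first row of some such $S^{-1}$. The coordinates are conformally St\"ackel if some conformal rescaling of the metric is St\"ackel. St\"ackel operators with modulation factor $R$ are operators
$$L_\alpha=R\circ\sum_i(S^{-1})_{\alpha i}\big(\partial_i^2+\gamma_i(q_i)\partial_i+f_i(q_i)\big)\circ R^{-1},\qquad\alpha=1,\dots,n.$$
\end{definition}
\noindent St\"ackel operators commute~\cite{BCR}. For $\lambda\in\C^n$, the product $u=R\prod E_i$ satisfies $L_\alpha u=\lambda_\alpha u$ whenever
\begin{equation}\label{ode}
E_i''+\gamma_iE_i'+f_iE_i=\Big(\sum_\alpha S_{i\alpha}\lambda_\alpha\Big)E_i.
\end{equation}

As in~\cite{EL}, an operator $L$ is a \emph{symmetry} of $\Delta^k$ if $\Delta^kL=\delta\Delta^k$ for some differential operator~$\delta$. A function $W$ is a \emph{generalised conformal Killing scalar} if $\nabla_a\nabla_b\nabla_cW$ is pure trace. Our main result is the following.

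\begin{theorem}\label{main}
For an orthogonal coordinate system on $\R^n$, each of the following implies the others, after passing to a smaller non-empty domain.
\begin{enumerate}
\item[(a)] For some $R$, the product solutions of $\Delta^ku=0$ are complete.
\item[(b)] The coordinates are conformally St\"ackel.
\item[(c)] There are $n$ commuting second order symmetries of $\Delta^k$ whose symbols are real, diagonal, and pointwise linearly independent.
\item[(d)] There are a generalised conformal Killing scalar $W>0$, St\"ackel operators with $R=W^{(2k-n)/4}$ and $L_1=W\Delta+\mbox{\rm lower order terms}$, and a square-free polynomial $F$ of degree $k$, monic of degree $k$ in $\lambda_1$, such that
$$W^k\Delta^k=F(L_1,\dots,L_n).$$
\end{enumerate}
In case {\rm(d)}, the products of solutions of {\rm(\ref{ode})} with $F(\lambda)=0$ are already complete.
\end{theorem}
\noindent Condition (b) does not involve~$k$. For $k=1$, the equation $F=0$ merely fixes $\lambda_1$, which is why the classical theory uses only $n-1$ symmetries. For $k=2$, the operator $L_1$ is one of the extra symmetries $\mathcal{D}_W$ discovered in~\cite{EL}.

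The necessity of (b) requires neither flatness nor conformal invariance. The next theorem applies, for example, to the Paneitz operator of any analytic Riemannian metric in orthogonal coordinates.

\begin{theorem}\label{nec}
Let $\mathcal P$ be an operator with analytic coefficients and principal part $(\sum h_i\partial_i^2)^k$, $h_i>0$, on a product of intervals $U\ni0$. Let $d$ be the dimension of
$$\Lambda=\Big\{\big(f_1(q_1),\dots,f_n(q_n)\big):\ \textstyle\sum h_if_i=0\Big\}.$$
Then the $N$-jets at $0$ of the solutions $\prod E_i(q_i)$ of $\mathcal Pu=0$ span a space of dimension $O(N^d)$. If for every $N$ they span the $N$-jets of all formal solutions, then the coordinates are conformally St\"ackel.
\end{theorem}

The polynomial $F$ comes from a universal identity. Give $\R^{n+2}$ the Lorentzian form $r=\ip XX=2X^0X^\infty+g_{ab}X^aX^b$ and let $\Phi(x)=(1,x,-|x|^2/2)$. Put
$$w=k-n/2.$$
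Through $\Phi$, functions on $\R^n$ are identified with functions homogeneous of degree $w$ on the null cone. The generalised conformal Killing scalars are the quartics $W=\ip{A\Phi}\Phi$ with $A$ self-adjoint~\cite{EL}, and their zero sets are the classical cyclides. Let
$$M_{IJ}=X_I\frac{\partial}{\partial X^J}-X_J\frac{\partial}{\partial X^I},\qquad G=(1-sA)^{-1},$$
and define
\begin{equation}\label{T}
T(s)=\tfrac12G^{IK}G^{JL}M_{IJ}M_{KL}=\sum_{m\geq0}T_ms^m.
\end{equation}
The vector fields $M_{IJ}$ are tangent to the cone and preserve homogeneity. So the $T_m$ induce operators of order at most two on~$\R^n$.

\begin{theorem}\label{det}
For every self-adjoint $A$, the $T_m$ are commuting symmetries of $\Delta^k$ and
$$W^k\Delta^k=\det\big(H_{ji}\big)_{1\leq j\leq k,\ 0\leq i\leq k-1},$$
where
$$H_{ji}=\begin{cases}T_{j-i}+(w-2i)\tr A^{j-i}&\text{if }i<j,\\ 4j(j-k)&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}$$
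\end{theorem}
\noindent For $k=2$ and $A$ trace-free, $T_1$ is the operator $\mathcal D_W$ of~\cite{EL} and
$$W^2\Delta^2=\mathcal D_W^{\,2}+4T_2+(8-2n)\tr A^2.$$
For special $W$ there are known factorisations, such as Branson's for the round metric~\cite{Br} and that of Case and Malchiodi for special Einstein products~\cite{CM}. Juhl's formulae~\cite{J,FG} use second order building blocks for an arbitrary metric, but these do not commute in general.

Our last result exhibits product solutions explicitly. Let $p(z)=\prod_{i=1}^n(z-a_i)$ have distinct real roots. The ellipsoidal coordinates $\rho_1,\dots,\rho_n$ are the roots of $\sum x_i^2/(z-a_i)=1$.

\begin{theorem}\label{ell}
Let $t_1,\dots,t_\ell$ be distinct numbers different from the $a_i$, let $m_1,\dots,m_\ell$ be positive integers with sum $k-1$, and let $v$ be a polynomial of degree at most $n+\ell-2$. Suppose that
\begin{equation}\label{lame}
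E''+\Big(\frac{p'}{2p}-\sum_l\frac{m_l}{z-t_l}\Big)E'+\frac{v}{p\prod_l(z-t_l)}E=0
\end{equation}
has, at each $t_l$, a local analytic solution with $E(t_l)\neq0$. Then
$$\Delta^k\big(E_1(\rho_1)\cdots E_n(\rho_n)\big)=0$$
for any solutions $E_1,\dots,E_n$ of {\rm(\ref{lame})}.
\end{theorem}
\noindent Thus one passes from harmonic to polyharmonic products by adding apparent singularities to Lam\'e's equation. For the biharmonic equation there is a single point $t$, and the hypothesis reads
$$v(t)^2-\tfrac12p'(t)v(t)+p(t)v'(t)=0.$$
Equations with such a movable singular point arise as necessary conditions in the planar calculations of~\cite{CJM}. They also occur in Lunin's separation of Maxwell's equations~\cite{Lu}.

\section{The proof of Theorem~\ref{nec}}
Restricting $\sum h_if_i=0$ to the coordinate axes gives
\begin{equation}\label{axes}
f_i(q_i)=-\sum_{j\neq i}(h_j/h_i)(0,\dots,q_i,\dots,0)\,f_j(0).
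\end{equation}
So a solution near $0$ is analytic and extends to an element of $\Lambda$. Evaluation at $0$ identifies $\Lambda$ with a subspace $\Lambda_0$ of the hyperplane $\sum h_i(0)\lambda_i=0$ in~$\C^n$. If $d=n-1$, then the column $(1,\dots,1)$ followed by a real basis of $\Lambda$ is a St\"ackel matrix for a rescaled metric. The $N$-jets of formal solutions form a space whose dimension grows like $N^{n-1}$. Hence the second assertion of the theorem follows from the first.

We shall attach to the variety of product solutions its high frequency limits, show that they lie over $\Lambda_0$, and count sections of a line bundle.

For a formal series $e=\sum e_my^m$, put
$$\chi(e)=\max_{2k\leq m<4k}|e_m|\Big/\max_{m<2k}|e_m|.$$
Let $\mathbb E\subset\mathbb{CP}_{4k-1}$ be the Zariski open set of those $[e_0,\dots,e_{4k-1}]$ for which the denominator is non-zero. The sets $\{\chi\leq c\}$ are compact in $\mathbb E$, and
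\begin{equation}\label{scale}
\chi\big(e(ty)\big)\geq t\,\chi\big(e(y)\big)\quad\text{for }t\geq1.
\end{equation}
Let $\mathcal C\cong\C\times\mathbb{CP}_{2k-1}$ be the variety of pairs $(\lambda,[e])$ with $(\partial^2-\lambda)^ke=0$.

\begin{lemma}\label{const}
Truncation $\mathcal C\to\mathbb E$ is injective and proper, hence finite. On $\mathcal C$ we have $\chi=0$ if and only if $\lambda=0$. If $c_i$ are non-zero constants and $\prod e_i(y_i)\neq0$ is annihilated by $(\sum c_i\partial_i^2)^k$, then $(\lambda_i,[e_i])\in\mathcal C$ for some $\lambda_i$ with $\sum c_i\lambda_i=0$.
\end{lemma}
\begin{proof}
If two series belonging to $\lambda\neq\lambda'$ have the same truncation, then they solve the same equation of order $4k$ with the same initial data. So they are equal, and they vanish by coprimality. This gives injectivity. If $\chi=0$, then $e^{(2k)}$ has zero initial data, so $e$ is a polynomial and $\lambda=0$. The converse is clear. By compactness $\chi\geq c>0$ when $|\lambda|=1$. By (\ref{scale}), $\chi\geq c|\lambda|^{1/2}$ when $|\lambda|\geq1$, which gives properness.

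For the last assertion, extracting a non-zero coefficient in the other variables shows that $e_i$ generates a $\C[\partial_i^2]$-module of dimension at most~$k$. The operator $\sum c_i\partial_i^2$ is nilpotent on the tensor product of these modules. Therefore each $\partial_i^2$ has just one eigenvalue $\lambda_i$, and $\sum c_i\lambda_i=0$.
\end{proof}

Let $\mathcal P_{a,\epsilon}$ be $\epsilon^{2k}\mathcal P$ written in the variables $y=(q-a)/\epsilon$ and acting on formal series. This makes sense for all $\epsilon\in\C$, and $\mathcal P_{a,0}=(\sum h_i(a)\partial_i^2)^k$. Suppose it annihilates $\prod e_j(y_j)$, normalised by $e_{j,l_j}=1$. Divide by $h_i^k$ and take the coefficient of $\prod_{j\neq i}y_j^{l_j}$. The result is a monic linear ordinary differential equation of order $2k$ for~$e_i$. The Taylor coefficients of this equation are polynomials in $\epsilon$ and the $e_{j,m}$ with $m\leq l_j+2k$. This has three consequences.
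\begin{itemize}
\item Each $e_i$ defines a point of $\mathbb E$, so we may take all $l_j<2k$.
\item Every $e_{i,m}$ is then a polynomial in $\epsilon$ and the truncations, with coefficients continuous in~$a$.
\item For $\epsilon\neq0$, the $e_i$ are the rescaled Taylor series of the factors of a solution on all of~$U$. Indeed, for $\epsilon=1$ the ordinary differential equation is analytic on the whole interval.
\end{itemize}

Take $a=0$. The points $(\epsilon,[e_1],\dots,[e_n])$ that come from solutions then form a closed subvariety of $\C\times\mathbb E^n$. Let $\mathcal X$ be the closure of its part with $\epsilon\neq0$, with the reduced structure, and let $\mathcal X_0$ be the subscheme $\epsilon=0$. Both are preserved by the $\C^*$-action $(\epsilon,e_i(y))\mapsto(t\epsilon,e_i(ty))$. By Lemma~\ref{const}, each point of $\mathcal X_0$ determines a vector $\lambda\in\C^n$.

\begin{lemma}\label{limit}
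This vector lies in $\Lambda_0$.
\end{lemma}
\begin{proof}
Suppose $\lambda\neq0$. The point is a limit of points $(\epsilon_\nu,[E_{\nu i}(\epsilon_\nu y)])$ coming from actual solutions. Using the circle action and a subsequence, we may suppose $\epsilon_\nu>0$.

Fix a compact box $Q\subset U$ with $0$ in its interior. Let $\omega_\nu$ be the least $\omega\geq1$ for which
$$\chi\big(E_{\nu i}(a_i+y/\omega)\big)\leq1\quad\text{for all $i$ and all }a\in Q.$$
It exists by compactness and~(\ref{scale}). If $\epsilon_\nu\omega_\nu\to0$ along a subsequence, then (\ref{scale}) gives $\chi(E_{\nu i}(\epsilon_\nu y))\to0$ for every $i$, and so $\lambda=0$. Thus $\epsilon_\nu\omega_\nu$ is bounded away from zero. In particular $\omega_\nu\to\infty$, and for large $\nu$ the bound $\chi\leq1$ is attained somewhere on~$Q$.

The function $\lambda$ on the compact set $\mathcal C\cap\{\chi\leq1\}$ extends to a continuous function $\tilde\lambda$ on $\{\chi\leq1\}\subset\mathbb E$. Define uniformly bounded functions of one variable by
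$$f_{\nu i}(a_i)=\tilde\lambda\big([E_{\nu i}(a_i+y/\omega_\nu)]\big).$$
For any convergent sequence $a_\nu\to a$ in $Q$, the truncations at $a_\nu$ converge along a subsequence. All the normalised coefficients then converge, and the limit is a product annihilated by~$\mathcal P_{a,0}$. Lemma~\ref{const} therefore shows that $\sum h_if_{\nu i}\to0$ uniformly on~$Q$. Applied at points where $\chi=1$, it also shows that $\sup|f_\nu|$ is bounded away from zero.

Pass to a subsequence for which $f_\nu(0)$ converges. Restricting to the axes as in (\ref{axes}), we see that $f_\nu$ converges uniformly to a non-zero $f\in\Lambda$. Hence $f_i(0)\neq0$ for some $i$, and for this $i$ the numbers $\chi(E_{\nu i}(y/\omega_\nu))$ are bounded away from zero. Since $\chi(E_{\nu i}(\epsilon_\nu y))$ is bounded, (\ref{scale}) shows that $\epsilon_\nu\omega_\nu$ is bounded. If $t$ is a limit point of this sequence, then $\lambda=t^2f(0)$.
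\end{proof}

\begin{lemma}\label{count}
For every $\C^*$-equivariant coherent sheaf $\mathcal F$ on $\mathcal X_0$, the weights of $H^0(\mathcal F)$ are bounded below, and the part of weight at most $N$ has dimension $O(N^d)$.
\end{lemma}
\begin{proof}
The property passes to subsheaves and extensions. We use Noetherian induction on the reduced support $\mathcal Y$ of~$\mathcal F$. Filtering by powers of the ideal of $\mathcal Y$, we may suppose that $\mathcal F$ is a sheaf on~$\mathcal Y$.

Let $\mathcal Z$ be the reduced inverse image of $\mathcal Y$ in $\mathcal C^n$. The map $\pi:\mathcal Z\to\mathcal Y$ is finite and surjective. By Lemma~\ref{limit}, $\mathcal Z$ is closed in $\Lambda_0\times(\mathbb{CP}_{2k-1})^n$. So $H^0(\pi_*\pi^*\mathcal F)$ is a finitely generated graded module over $\C[\Lambda_0]$, a polynomial ring on $d$ generators of weight two. It therefore has the property. Since $\mathcal F$ is locally free on a dense open subset of $\mathcal Y$, the kernel of $\mathcal F\to\pi_*\pi^*\mathcal F$ has smaller support, and induction applies.
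\end{proof}

Now let $\mathcal L=\mathcal O(1,\dots,1)$ and let $V_N$ be the weight $N$ part of $H^0(\mathcal X,\mathcal L)$. It contains the sections $\epsilon^{N-|m|}\prod_ie_{i,m_i}$ for $|m|\leq N$. At $\epsilon=1$ these are the components of the $N$-jet, so it suffices to bound $\dim V_N$. As $\epsilon$ is not a zero divisor on $\mathcal X$, there is an injection
$$V_N/\epsilon V_{N-1}\hookrightarrow H^0(\mathcal X_0,\mathcal L)_N.$$
By Lemma~\ref{count}, a section of sufficiently negative weight is divisible by every power of~$\epsilon$. It therefore vanishes on every irreducible component that meets~$\mathcal X_0$. Every component does so, because $[e_i(ty)]$ tends in $\mathbb E$ to its lowest monomial as $t\to0$. Thus $V_N=0$ for $N\ll0$. Summing over weights gives $\dim V_N=O(N^d)$, which proves Theorem~\ref{nec}.\hfill$\square$

\section{Confocal cones and the proof of Theorem~\ref{det}}
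The commutativity is familiar from the Gaudin and Neumann systems~\cite{Ga,Mo}. It is a polynomial identity in $A$, so we may suppose that $A$ has distinct eigenvalues $a_i$ in a complex orthonormal basis. Then
$$T(s)=\sum_i\frac{a_i}{1-sa_i}\,\Gamma_i,\qquad\Gamma_i=\sum_{j\neq i}\frac{M_{ij}^2}{a_i-a_j}.$$
The $\Gamma_i$ commute because $[M_{ij},M_{lm}]=0$ and $[M_{ij},M_{il}^2+M_{jl}^2]=0$ for distinct indices.

Let $\tilde\Delta$ be the ambient wave operator. If $f$ is homogeneous of degree $w$ and restricts to $u$ on the cone, then $\tilde\Delta^kf$ restricts to $\Delta^ku$~\cite{GJMS}. For homogeneous $h$ we have
$$\tilde\Delta(r^jh)=r^j\tilde\Delta h+2j(n+2j+2\deg h)\,r^{j-1}h.$$
When $\deg h=w-2j$ the last coefficient is $4j(k-j)$, which is non-zero for $0<j<k$. So $f$ can be corrected to satisfy $\tilde\Delta f=r^{k-1}h$, with $\deg h=w-2k$. The same formula then gives
\begin{equation}\label{obstruction}
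\Delta^ku=\Big(\prod_{j=1}^{k-1}4j(j-k)\Big)h.
\end{equation}

As in~\cite{FG}, we turn the equation for $f$ into a recursion. The point here is to do so along the confocal cones $(1-sA)^{1/2}\{r=0\}$. For small $s$, let
$$f_s(X)=f\big((1-sA)^{1/2}X\big).$$
Write $\theta_C$ for the linear vector field $X\mapsto CX$, and $\Delta_G=G^{IJ}\partial^2/\partial X^I\partial X^J$. Expanding (\ref{T}) gives
\begin{equation}\label{expand}
T(s)=\ip{GX}X\Delta_G-\theta_G^2+2\theta_{G^2}-(\tr G)\theta_G.
\end{equation}
In particular, on the cone and in homogeneity $w$,
\begin{equation}\label{T1}
T_0=-w(w+n),\qquad T_1=\ip{AX}X\tilde\Delta-2(k-1)\theta_A-w\tr A.
\end{equation}

Put $\vartheta=w-2s\,\partial/\partial s$. The chain rule and the identity $G=1+sAG$ give
$$\Delta_Gf_s=(\tilde\Delta f)_s,\qquad\theta_Gf_s=\vartheta f_s.$$
Since $s\,dG/ds=G^2-G$, we also have $\vartheta^2f_s=(\theta_G^2-2\theta_{G^2}+2\theta_G)f_s$. Substituting in (\ref{expand}), we obtain
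\begin{equation}\label{key}
\big(T(s)+\vartheta^2+(\tr G-2)\vartheta\big)f_s=\ip{GX}X(\tilde\Delta f)_s.
\end{equation}

Restrict this to $X=\Phi$, and let $\sum u_js^j$ be the Taylor series of $f_s$, so that $u_0=u$. There $r_s=-sW$ and $\ip{GX}X=sW+O(s^2)$. So the right hand side of (\ref{key}) is
$$(-1)^{k-1}s^kW^kh+O(s^{k+1}).$$
The coefficient of $s^j$ on the left is $\sum_{i\leq j}H_{ji}u_i$, because
$$-w(w+n)+(w-2j)^2+n(w-2j)=4j(j-k).$$
This vanishes for $j=k$, so $u_k$ does not appear. Hence the matrix $H$ sends $(u_0,\dots,u_{k-1})$ to $(0,\dots,0,(-1)^{k-1}W^kh)$. Its entries commute, so Cramer's rule gives
$$(\det H)u=\Big(\prod_{j=1}^{k-1}4j(j-k)\Big)W^kh=W^k\Delta^ku,$$
by~(\ref{obstruction}). Finally, $T_m$ commutes with $W^k\Delta^k$, so $\Delta^kT_m=(W^{-k}T_mW^k)\Delta^k$ where $W\neq0$. Globally, the symmetry property follows from $[M_{IJ},\tilde\Delta]=0$.\hfill$\square$

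\section{Cyclides and the proof of Theorem~\ref{main}}
In this section we shrink the domain freely, and $h_i$ refers to whichever metric in the conformal class is under discussion. For $j\neq l$, put
$$\mathcal S_{jl}f=\partial_j\partial_lf-(\partial_l\log h_j)\partial_jf-(\partial_j\log h_l)\partial_lf.$$
We use the following classical facts~\cite{Ei,BCR}.
\begin{enumerate}
\item[(S1)] A diagonal metric is St\"ackel if and only if all $\mathcal S_{jl}h_i$ vanish.
\item[(S2)] For a St\"ackel metric, $f$ has the form $\sum h_if_i(q_i)$ if and only if all $\mathcal S_{jl}f$ vanish.
\item[(S3)] The diagonal Killing tensors of a St\"ackel metric are the constant linear combinations of $K_\alpha=\sum_i(S^{-1})_{\alpha i}\,\partial_i\otimes\partial_i$.
\item[(S4)] If its Ricci tensor is also diagonal, then there are functions $\gamma_i(q_i)$ such that $\nabla_aK_\alpha^{ab}\nabla_b=\sum_i(S^{-1})_{\alpha i}(\partial_i^2+\gamma_i\partial_i)$.
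\end{enumerate}

\subsection*{Conformal scales}
Let $W$ be any positive function and $\hat g=g/W$. This is the metric induced by the section $X=\Phi/\sqrt W$ of the cone. Let $Y$ be the null normal with $\ip XY=1$, and let $\nabla$ and $P$ now be the connection and Schouten tensor of~$\hat g$. The structure equations are
\begin{equation}\label{structure}
\nabla_a\nabla_bX=-P_{ab}X-\hat g_{ab}Y,\qquad\nabla_aY=P_a{}^b\nabla_bX.
\end{equation}
Write $h_i=e^{-2\phi_i}$. For distinct $i,j,l$, comparing the $\partial_iX$-components of $\partial_i\partial_j\partial_lX$ computed in two orders gives
$$-P_{jl}=\partial_j\partial_l\phi_i+\partial_j\phi_i\,\partial_l\phi_i-\partial_l\phi_j\,\partial_j\phi_i-\partial_j\phi_l\,\partial_l\phi_i.$$
Equivalently,
\begin{equation}\label{curv}
\mathcal S_{jl}h_i/h_i=3\,\partial_j\partial_l\log h_i-4P_{jl}.
\end{equation}

Modulo traces, $P$ is the flat Hessian of $\sqrt W$ divided by~$\sqrt W$. If $\xi$ is a complex null vector and primes denote flat derivatives along $\xi$, it follows that
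\begin{equation}\label{null}
P(\xi,\xi)=\frac{2WW''-W'^2}{4W^2},\qquad(\nabla_\xi P)(\xi,\xi)=\frac{W'''}{2W}.
\end{equation}
Thus $W$ is a generalised conformal Killing scalar exactly when $\nabla_{(a}P_{bc)}$ is pure trace.

Suppose that this holds, so $W=\ip{A\Phi}\Phi$. Set
$$\psi=\ip{AX}Y,\qquad B_{ab}=\ip{A\nabla_aX}{\nabla_bX}.$$
Differentiating $\ip{AX}X=1$ repeatedly by means of (\ref{structure}) gives
\begin{equation}\label{benenti}
\begin{gathered}
AX=Y+\psi X,\qquad B=P+\psi\hat g,\\
\nabla_aB_{bc}=-\hat g_{ab}\nabla_c\psi-\hat g_{ac}\nabla_b\psi.
\end{gathered}
\end{equation}
So $B$ is a concircular, or Benenti, tensor. Such tensors are known to govern separation in constant curvature~\cite{RM}. Our task is to find one that is adapted to the given coordinates.

\begin{proposition}\label{cyclide}
Suppose that conformally St\"ackel coordinates on $\R^n$ are not Cartesian, up to a M\"obius transformation and reparametrisation of each~$q_i$. Then there is a generalised conformal Killing scalar $W>0$ for which $P$ is diagonal and is not pure trace.
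\end{proposition}
\begin{proof}
Deleting the first column of a St\"ackel matrix leaves vectors $v_i(q_i)$ spanning $\R^{n-1}$, whose only linear relation is
\begin{equation}\label{relation}
\textstyle\sum h_iv_i=0.
\end{equation}

\emph{The case $n=3$.} Any two of the $v_i$ are independent. After a linear change we may write $v_i=c_i(1,\sigma_i)$, with the $\sigma_i(q_i)$ distinct. Solving (\ref{relation}), and changing the sign of all $c_i$ if need be, we see that $g$ is conformal to the Levi-Civita metric
\begin{equation}\label{LC}
\hat g=g/W=\sum_ic_i(q_i)\prod_{j\neq i}(\sigma_i-\sigma_j)\,dq_i^2.
\end{equation}
This is St\"ackel, so $P$ is diagonal by~(\ref{curv}). Let $P_i$ be its eigenvalues. The diagonal tensor $C$ with eigenvalues $\sigma_i$ satisfies Levi-Civita's equation
$$\nabla_aC_{bc}=\hat g_{ab}\nabla_c\tau+\hat g_{ac}\nabla_b\tau,\qquad\tau=\tfrac12\textstyle\sum\sigma_i.$$
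The sectional curvatures of the coordinate planes are $P_i+P_j$. The Ricci identity for $C$ says that $(P_i+P_j)(\sigma_i-\sigma_j)$ is, up to a fixed sign, the difference of the $i$th and $j$th diagonal entries of $\nabla\nabla\tau$ in an orthonormal frame. Summing cyclically gives
$$P_1(\sigma_2-\sigma_3)+P_2(\sigma_3-\sigma_1)+P_3(\sigma_1-\sigma_2)=0.$$
Hence $P=\alpha(C+\tau\hat g)+\beta\hat g$ for some functions $\alpha$ and~$\beta$. Both $\nabla P$ and $\nabla(C+\tau\hat g)$ are totally symmetric. Therefore $(\sigma_i+\tau)\partial_j\alpha+\partial_j\beta=0$ for both values of $i\neq j$, and so $\alpha$ and $\beta$ are constant. By (\ref{null}), $W$ is a generalised conformal Killing scalar.

Now let $W_t=W\prod_j(t-\sigma_j)$. For large $t$, the metric $g/W_t$ again has the form (\ref{LC}), with $c_i(t-\sigma_i)$ and $1/(t-\sigma_i)$ in place of $c_i$ and~$\sigma_i$. So $W_t$ is a generalised conformal Killing scalar. Suppose that its Schouten tensor were pure trace for all large~$t$. Then $2W_tW_t''=W_t'^2$ along null vectors for all $t$, by polynomial dependence. Where $W_t>0$, the function $\sqrt{W_t}$ would have pure trace Hessian and hence be a quadratic polynomial. By analyticity, no $W_t$ could change sign. This forces all the $\sigma_i$ to be constant, which is the Cartesian case.

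\emph{The case $n\geq4$.} If each ratio $h_i/h_l$ depends only on $q_i$ and $q_l$, then the $h_i$ are a common multiple of functions of the separate variables. By Liouville's theorem this is the Cartesian case. So we may suppose that $\partial_n(h_1/h_2)\neq0$. A coordinate hypersurface $\Sigma=\{q_n=t\}$ is then not umbilic. We shall show that it is a cyclide and take $W$ to be its equation.

On null covectors $\xi$, the equations $\xi_i^2=v_i\cdot\mu$ determine $\mu\in\C^{n-1}$ as a quadratic function of~$\xi$. The components of $\mu$ are St\"ackel's integrals of the complex null geodesic flow. So $K=v_n(t)\cdot\mu$ defines a conformal Killing tensor. By (\ref{relation}) it is represented, modulo $g$, by the diagonal tensor with eigenvalues
$$\kappa_i=-\frac{(h_i/h_n)(q_1,\dots,q_{n-1},t)}{h_i(q)}\quad(i<n),\qquad\kappa_n=0.$$
On $\Sigma$ the first $n-1$ eigenvalues coincide, whereas just off $\Sigma$ the numbers $\kappa_1,\kappa_2,\kappa_n$ are distinct.

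Trace-free conformal Killing tensors on $\R^n$ are polynomial, and having an eigenvalue of multiplicity at least $n-1$ is an algebraic condition. Hence the Zariski closure $\bar\Sigma$ of $\Sigma$ in the complex quadric $\mathcal Q=\{r=0\}\subset\mathbb{CP}_{n+1}$ is an irreducible hypersurface. By Klein's theorem it is cut out by a single form, say of degree~$m$. By the ambient description of conformal Killing tensors~\cite{E,EL}, $K$ is a quadratic form in the Pl\"ucker coordinates of the lines in~$\mathcal Q$.

Let $\Sigma^\circ$ be the Zariski open dense set of smooth points of $\bar\Sigma\cap\C^n$ at which $\bar\Sigma$ is non-degenerate and not umbilic. Since $K=\xi_n^2$ along $\Sigma$, the form $K$ vanishes on all lines of $\mathcal Q$ tangent to~$\Sigma^\circ$.

The lines in $\mathcal Q$ form a homogeneous variety of dimension $2n-3$. We claim that those lying in $\bar\Sigma$ form a set of dimension at most $2n-6$. At a point of $\Sigma^\circ$, the direction of such a line lies on the irreducible null quadric in $\mathbb{CP}_{n-2}$ and on a different quadric, given by the second fundamental form. This allows at most $(n-1)+(n-4)-1$ parameters. The lines in $\bar\Sigma\setminus\Sigma^\circ$ depend on at most $2(n-2)-2$ parameters. This proves the claim.

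Since $n\geq4$, the quadric $\mathcal Q$ contains planes. Let $\Pi$ be a general one, from either family if $n=4$. By Kleiman's transversality theorem~\cite{Kl}, $\Pi$ contains no line of $\bar\Sigma$, is transverse to $\Sigma^\circ$, and meets $\bar\Sigma\setminus\Sigma^\circ$ in a finite set. Also, $K$ is not identically zero on the dual plane~$\Pi^*$. Thus $\bar\Sigma\cap\Pi$ is a reduced curve of degree $m$ without linear components, and its dual lies in the conic $K=0$. By biduality it is a smooth conic, and $m=2$.

We conclude that $\bar\Sigma=\{\ip{AX}X=0\}$ for some $A$. We may take $A$ real since $\Sigma$ is real. On the line spanned by $X$ and $Z$, consider the discriminant
$$D=\ip{AX}X\ip{AZ}Z-\ip{AX}Z^2.$$
It defines the same smooth conic in $\Pi^*$ as $K$ does, so $K/D$ is constant on~$\Pi^*$. At a general point of $\mathcal Q$, the ratio $K/D$ is therefore constant along general lines in the quadric of null directions, and so it is constant on that quadric.

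Changing the sign of $A$ and shrinking, we may suppose $W>0$. In the scale $\hat g=g/W$ we have $D=B(\xi,\xi)$ for null vectors~$\xi$. Hence, at a general point, the trace-free part of $B$ is a non-zero multiple of that of~$K$. By (\ref{benenti}), $P$ is diagonal and is not pure trace.
\end{proof}

\begin{lemma}\label{stackel}
For $W$ as in Proposition~\ref{cyclide}, the metric $\hat g$ is St\"ackel and all $\mathcal S_{jl}\psi$ vanish.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the eigenvalues of the diagonal tensor~$B$. We may suppose that any two are either identical or nowhere equal. The last equation of (\ref{benenti}) says that $\rho_i$ depends only on $q_i$ and that
$$\partial_j\psi=-\tfrac12\rho_j',\qquad(\rho_i-\rho_j)\,\partial_j\log h_i=\rho_j'\quad(i\neq j).$$
Substitution gives $\mathcal S_{jl}\psi=0$. If $\rho_j=\rho_l$, then both are constant and this is trivial.

Differentiating (\ref{relation}) with respect to $q_j$ and $q_l$, and eliminating $v_j'$ and $v_l'$, gives $\sum_i(\mathcal S_{jl}h_i)v_i=0$. So $\mathcal S_{jl}h_i/h_i$ is independent of~$i$. The $\rho_i$ are not all equal and $n\geq3$, so there is $i\neq j,l$ with $\rho_i\neq\rho_j$ or $\rho_i\neq\rho_l$. For this $i$ we have $\partial_j\partial_l\log h_i=0$, and (\ref{curv}) gives $\mathcal S_{jl}h_i=0$. Now apply~(S1).
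\end{proof}

We next express the $T_m$ in the scale $\hat g$. This means evaluating homogeneous functions on $X$ in place of $\Phi$, which conjugates operators by $R=W^{w/2}$.

\begin{lemma}\label{sa}
In this scale the $T_m$ are formally self-adjoint for $\hat g$, the symbol of $T(s)$ is $\ip{GX}X(1-sB)^{-1}$, and $T_1=\nabla^a\nabla_a-2w(w+n)\psi$.
\end{lemma}
\begin{proof}
The vector field $M_{IJ}$ acts as $\xi_{IJ}^a\nabla_a+w\varphi_{IJ}$, where
$$\xi_{IJ}^a=X_I\nabla^aX_J-X_J\nabla^aX_I,\qquad\varphi_{IJ}=X_IY_J-X_JY_I.$$
By (\ref{structure}), $\nabla_a\xi^a_{IJ}=-n\varphi_{IJ}$, so $M_{IJ}-k\varphi_{IJ}$ is skew-adjoint. The skew-adjoint part of $T(s)$ is therefore $k(2\eta^a\nabla_a+(\nabla_a\eta^a))$, where
$$\eta_a=\ip{GX}X\ip{GY}{\nabla_aX}-\ip{GY}X\ip{GX}{\nabla_aX}.$$
From $Y=AX-\psi X$ we get $GY=(s^{-1}-\psi)GX-s^{-1}X$. Hence $\eta=0$.

The symbol of $T(s)$ is $C_{ab}=\ip{GZ_a}{\nabla_bX}$, where
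$$Z_a=\ip{GX}X\nabla_aX-\ip{GX}{\nabla_aX}X.$$
As $GZ_a$ is orthogonal to $X$, it equals $C_a{}^b\nabla_bX$ modulo~$X$. Applying $1-sA$ and pairing with $\nabla_cX$ gives $C(1-sB)=\ip{GX}X\hat g$.

In particular, $T_1$ is $\nabla^a\nabla_a$ plus a function. To find this function, apply (\ref{T1}) to the ambient function $\ip{AX}X^{w/2}$ and use $\ip{AX}{AX}=2\psi$. The result is $2w(w-2)\psi-4w(k-1)\psi=-2w(w+n)\psi$.
\end{proof}

We can now prove the implications of Theorem~\ref{main}.

\subsection*{(b) implies (d)}
Take $W$ from Proposition~\ref{cyclide}. In the Cartesian case, use conformal covariance to make the coordinates exactly Cartesian and take $W=x_1^2$. Then $\hat g$ is hyperbolic and $\psi$ is constant. In either case $\hat g$ is St\"ackel, $P$ is diagonal, and all $\mathcal S_{jl}\psi$ vanish.

By (S2), (S4) and Lemma~\ref{sa}, there are St\"ackel operators $L_\alpha$ with $L_1=T_1$. In the scale $\hat g$, each is $\nabla_aK_\alpha^{ab}\nabla_b$ plus a function. The symbol of $T_m$ is diagonal by Lemma~\ref{sa}, and it is a Killing tensor because $[T_1,T_m]=0$. By (S3), there are constants $c_\alpha$ such that $T_m-\sum c_\alpha L_\alpha$ has order at most one. Being real and self-adjoint, this operator is a function. It commutes with $L_1$, so it is constant. Thus every $T_m$ is an affine combination of the~$L_\alpha$. Theorem~\ref{det} now gives $W^k\Delta^k=F(L)$, where $F$ is $\lambda_1^k$ plus terms of lower degree.

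It remains to see that $F$ is square-free. Outside the Cartesian case, the symbol $B+2\psi\hat g$ of $T_2$ is not a multiple of~$\hat g$. After an affine change we may suppose $L_2=T_2$. Give $\lambda_1$ weight one and the other $\lambda_\alpha$ weight two. Each term in the determinant is a product of entries involving $T_{m_1},T_{m_2},\dots$ with $\sum m_i=k$. So the top weight part of $F$ is the tridiagonal determinant with $\lambda_1$ on the diagonal, $\lambda_2$ below it, and $4j(j-k)$ above it. For $\lambda_2<0$ this is the characteristic polynomial of a Jacobi matrix, which has simple roots. Hence the top weight part is square-free, and so is~$F$.

In the Cartesian case $A$ is a projection of rank one, so $T_m=T_1$ for all $m\geq1$. By (\ref{T1}), $(T_1+w)x_1^\mu=\mu(\mu-2k+1)x_1^\mu$. Comparing with $x_1^{2k}\Delta^kx_1^\mu$ gives
$$F=\prod_{j=0}^{k-1}\big(\lambda_1+w+j(2k-1-j)\big),$$
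and these factors are distinct.

\subsection*{(d) implies (a)}
We use a generalised Taylor expansion in the manner of Delsarte. Conjugate by $R$, and centre the coordinates at a point of the domain. All coefficients constructed above are analytic. For $\varepsilon\in\{0,1\}^n$, let
$$u_\varepsilon(q,\lambda)=\sum_\beta u_{\varepsilon\beta}(q)\lambda^\beta$$
be the product of solutions of (\ref{ode}) with $\partial^{\varepsilon'}u_\varepsilon(0,\lambda)=\delta_{\varepsilon\varepsilon'}$ for $\varepsilon'\in\{0,1\}^n$. The symbols of the $L_\alpha$ at $0$ span the same space as the~$\xi_i^2$. So the functionals $\ell_{\varepsilon\beta}(u)=(\partial^\varepsilon L^\beta u)(0)$ form a basis for the linear functionals on finite jets at~$0$. The $u_{\varepsilon\beta}$ are dual to them.

For complex $q$ with $|q|\leq\delta$, Gronwall's inequality and then Cauchy's give
$$|u_\varepsilon(q,\lambda)|\leq Ce^{C\delta|\lambda|^{1/2}},\qquad|u_{\varepsilon\beta}(q)|\leq C'(C'\delta/|\beta|)^{2|\beta|},$$
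with constants independent of small~$\delta$. If $u$ is holomorphic near a fixed small closed polydisc, Cauchy's estimates on nested polydiscs give
$$|\ell_{\varepsilon\beta}(u)|\leq C_u\big(M(2|\beta|+n)\big)^{2|\beta|+n},$$
with $M$ independent of~$u$. So, for some $\delta$ independent of $u$, the series
$$u=\sum\ell_{\varepsilon\beta}(u)\,u_{\varepsilon\beta}$$
converges geometrically on $|q|\leq\delta$. The two sides agree because they have the same Taylor series.

Choose a Euclidean ball inside $|q|<\delta$. Let $\mu$ be a measure with compact support in this ball that annihilates all $u_\varepsilon(\cdot,\lambda)$ with $F(\lambda)=0$. Since $F$ is square-free, $\mu(u_\varepsilon(\cdot,\lambda))=F(\lambda)b_\varepsilon(\lambda)$ for entire functions $b_\varepsilon=\sum b_{\varepsilon\beta}\lambda^\beta$. Since $F$ is monic in $\lambda_1$, the value $|b_\varepsilon(\lambda)|$ is at most the maximum of $|Fb_\varepsilon|$ on the unit circle about $\lambda$ in the $\lambda_1$-direction. So the $b_{\varepsilon\beta}$ obey the same bounds as the $u_{\varepsilon\beta}$, up to a constant factor. Rearranging absolutely convergent series, we find
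$$\mu(u)=\sum b_{\varepsilon\beta}\,\ell_{\varepsilon\beta}\big(F(L)u\big).$$
This vanishes whenever $Ru$ is a polynomial annihilated by~$\Delta^k$. By Almansi's expansion, such polynomials are dense among all solutions on the ball. The Hahn--Banach theorem now gives (a), together with the final assertion of the theorem.

\subsection*{(a) implies (b)}
Locally uniform convergence of solutions of $\Delta^ku=0$ implies convergence of their jets. Every jet of a formal solution is the jet of a polynomial solution. Hence the jets of product solutions span the jets of all formal solutions, and Theorem~\ref{nec} applies to $\mathcal P=R^{-1}\Delta^kR$.

\subsection*{(d) implies (c), and (c) implies (b)}
Given (d), each $L_\alpha$ commutes with $W^k\Delta^k$ and so is a symmetry.

Given (c), let $\sigma_\alpha$ be the symbols and write $\xi_i^2=\sum S_{i\alpha}(q)\sigma_\alpha$. The $\sigma_\alpha$ Poisson commute, so $\sum\pm\xi_i\,dq_i$ is closed on their general level sets for every choice of signs. Hence $S$ is a St\"ackel matrix. Write $|\xi|^2=\sum c_\alpha(q)\sigma_\alpha$. Taking symbols in $[\Delta^k,L_\beta]=(\delta-L_\beta)\Delta^k$ shows that $|\xi|^2$ divides each $\{\sigma_\beta,|\xi|^2\}$. As $S$ is invertible, it divides $\sum_\alpha(\partial_ic_\alpha)\sigma_\alpha$ for each~$i$. Thus the vector $(c_\alpha)$ has constant direction. A multiple of $|\xi|^2$ is therefore a constant combination of the $\sigma_\alpha$, which is~(b). Theorem~\ref{main} is proved.\hfill$\square$

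\section{The proof of Theorem~\ref{ell}}
We adjoin one radial variable of `dimension' $-2m_l$ for each~$t_l$. Let $N=n+\ell$ and put
$$(b_i)=(a_1,\dots,a_n,t_1,\dots,t_\ell),\qquad(d_i)=(1,\dots,1,-2m_1,\dots,-2m_\ell).$$
Let $\rho_1,\dots,\rho_N$ be defined in terms of variables $y_1,\dots,y_N$ by
$$1-\sum_i\frac{y_i}{z-b_i}=\frac{\prod_j(z-\rho_j)}{\prod_i(z-b_i)},$$
and set $\mathcal B_i=4y_i\,\partial^2/\partial y_i^2+2d_i\,\partial/\partial y_i$. As in the theory of generalised ellipsoidal harmonics~\cite{Vo},
$$\sum_i\mathcal B_i=\sum_j\frac{4\prod_i(\rho_j-b_i)}{\prod_{i\neq j}(\rho_j-\rho_i)}\Big(\frac{\partial^2}{\partial\rho_j^2}+\frac12\sum_i\frac{d_i}{\rho_j-b_i}\frac{\partial}{\partial\rho_j}\Big).$$
Indeed, when all $d_i=1$ this is the usual formula for the Laplacian in the variables~$\sqrt{y_i}$. The remaining terms are the gradient of $\frac12\sum(d_i-1)\log y_i$, and $\partial\log y_i/\partial\rho_j=1/(\rho_j-b_i)$.

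Put $y_i=x_i^2$ for $i\leq n$, so that $\mathcal B_1+\dots+\mathcal B_n=\Delta$. When the extra variables vanish, $\rho_1,\dots,\rho_n$ are the ellipsoidal coordinates of $x$ and $\rho_{n+l}=t_l$. For general $x$ these are distinct, so they depend analytically on $y$ nearby.

Let $E_{n+l}$ be an analytic solution of (\ref{lame}) with $E_{n+l}(t_l)=1$, and let $\tilde u=\prod_{j=1}^NE_j(\rho_j)$. When the extra variables vanish, $\tilde u$ reduces to the product in the theorem. Since $\deg v\leq N-2$, Lagrange interpolation gives
$$\sum_i\mathcal B_i\tilde u=-4\sum_j\frac{v(\rho_j)}{\prod_{i\neq j}(\rho_j-\rho_i)}\,\tilde u=0.$$
The $\mathcal B_i$ commute, and so $\Delta^k\tilde u=(-\sum_l\mathcal B_{n+l})^k\tilde u$.

As $k>\sum m_l$, every monomial in this power contains some $\mathcal B_{n+l}$ at least $m_l+1$ times. Writing $y=y_{n+l}$, we have
$$\mathcal B_{n+l}\,y^j=4j(j-1-m_l)\,y^{j-1}.$$
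Hence $\mathcal B_{n+l}^{m_l+1}$ sends every analytic function to one that vanishes at $y=0$. Setting the extra variables to zero proves the theorem.\hfill$\square$

\end{document}
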